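\documentclass[a4paper,11pt]{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Text}[Theorem]{}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Arr}{\mathbf{Arr}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Hom}{\mathrm{Hom}}

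\begin{document}

\title{Homotopy torsion theories in categories of arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:}
Mantovani, Messora and Vitale identified the (weakly) orthogonal factorization systems in a category $\cA$ with the (weak) homotopy torsion theories in $\Arr(\cA)$ for one structure of nullhomotopies, the one given by diagonals. We extend their theorem, with no assumption on $\cA,$ to every structure for which the identity arrows are trivial objects. This is exactly the range in which exact presentations come from factorizations. The torsion theories, weak or not, are then factorization systems with three factors, and they determine all the nullhomotopies occurring in their axioms. Special cases include double factorization systems and the pretorsion theories in $\Arr(\cA)$ with trivial identities. For a finite chain, the theories are counted by the Genocchi numbers.

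\tableofcontents

\section{Introduction}

A factorization $x=me$ in a category $\cA$ can be read as a decomposition of the object $x$ of the category of arrows $\Arr(\cA)$ into a torsion part $e$ and a torsion-free part $m.$ To make this precise, one has to decide in which ways a commutative square can be null. Having a diagonal is one possible answer, and there are others. For instance, a group homomorphism has a universal surjective part and a universal quotient with central kernel. The two parts overlap in a central extension, and here a square should count as null when it factors through a central extension. One is led to ask which torsion theories $\Arr(\cA)$ carries when the notion of nullity is left free.

The relation between orthogonal factorization systems in $\cA$ and torsion theories in $\Arr(\cA),$ suggested in a 2015 talk by Mantovani (see the introduction of \cite{MMV}), was established by Grandis and Janelidze \cite{GJ} in the presence of pullbacks and pushouts. Mantovani, Messora and Vitale \cite{MMV} defined torsion theories with respect to an arbitrary structure of nullhomotopies $\Theta.$ Their main result \cite[Propositions 9.4 and 9.8]{MMV} concerns the structure $\cH(\cA)$ of diagonals: for any $\cA,$ the (weak) $\cH(\cA)$-torsion theories are the (weakly) orthogonal factorization systems. They also treat the ideal of the squares which admit a diagonal. More recently, Gran and Janelidze \cite{GrJ} characterized the pretorsion theories of \cite{FF,FFG} by means of a pullback and a pushout square, which we will use in Section \ref{SecChar}. A different line of work \cite{RT,CM,MM} compares torsion theories and factorization systems living in the same category.

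Our main result, Theorem \ref{ThMain}, describes the (weak) $\Theta$-torsion theories in $\Arr(\cA)$ for every category $\cA$ and every $\Theta$ for which the identity arrows of $\cA$ are trivial objects. If $(\cE,\cM)$ is such a theory, each exact presentation of an arrow $x$ comes from a factorization
$$x=r\,w\,l, \qquad wl\in\cE, \qquad rw\in\cM, \qquad w \mbox{ trivial}.$$
Moreover, on the squares with domain in $\cE$ or codomain in $\cM,$ the structure $\Theta$ agrees with a canonical one, which depends only on $(\cE,\cM).$ For $\Theta=\cH(\cA)$ the factor $w$ is invertible and we get the theorem of \cite{MMV}. In the non-weak case we deduce a criterion which mentions neither nullhomotopies nor exactness (Theorem \ref{ThChar}): two replete classes containing the identities form a torsion theory for some $\Theta$ if and only if $\cE$ has a coreflector $T,$ $\cM$ has a reflector $F,$ and $F^{-1}(\cE)=\cE,$ $T^{-1}(\cM)=\cM.$

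The proof in \cite{MMV} starts from an explicit description of $\cH(\cA)$-kernels. For an arbitrary $\Theta$ no such description is available, and in the weak case presentations are not even functorial. We obtain the middle factor $w$ by splitting an idempotent, and the main work is to show that this idempotent splits, that the result is trivial, and that it agrees with the result of the dual construction.

The assumption on the identities cannot be relaxed, since it holds if and only if the presentations are given by factorizations (Lemma \ref{LemNorm}). Outside this range, Proposition \ref{PropGen} still characterizes the homotopy torsion theories, in any category; we do not give a corresponding description of the weak ones.

Section \ref{SecNull} contains the definitions and a lemma on split exact sequences. Relative factorization systems are introduced in Section \ref{SecRel}, and the main theorem is proved in Section \ref{SecMain}. The characterization without nullhomotopies is in Section \ref{SecChar}. We then specialize to double factorization systems (Section \ref{SecDouble}), to pretorsion theories (Section \ref{SecDisc}) and to finite chains (Section \ref{SecChain}). Section \ref{SecOver} collects the correspondences in a table.

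\section{Nullhomotopies and trivial objects}\label{SecNull}

Sets are allowed to be large. Identity arrows are written $1.$ A {\it lift} of $g$ along $t$ is an arrow $g'$ such that $tg'=g.$ For a class of objects $\cS,$ we write $\overline{\cS}$ for the class of retracts of objects of $\cS.$ The first three definitions are taken from \cite{MMV}.

\begin{Definition}
A {\it structure of nullhomotopies} $\Theta$ on a category $\cB$ consists of a set $\Theta(g)$ for each arrow $g,$ and of maps $h\circ-\circ f\colon\Theta(g)\to\Theta(hgf)$ such that
$$h'\circ(h\circ\varphi\circ f)\circ f'=(h'h)\circ\varphi\circ(ff'),\qquad 1\circ\varphi\circ 1=\varphi.$$
A {\it morphism} $\chi\colon\Theta'\to\Theta$ is a family of maps $\chi_g\colon\Theta'(g)\to\Theta(g)$ commuting with these operations. An object $X$ is {\it trivial} if $\Theta(1_X)\neq\emptyset.$ We write $X\perp Y$ if $\Theta(g)$ is a singleton for each $g\colon X\to Y.$
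\end{Definition}

\begin{Definition}
A {\it $\Theta$-kernel} of $f\colon X\to Y$ is an arrow $t\colon T\to X$ together with $\xi\in\Theta(ft)$ such that, for each $g\colon W\to X,$ the map
$$\{\mbox{lifts of } g \mbox{ along } t\}\longrightarrow\Theta(fg),\qquad g'\mapsto\xi\circ g'$$
is bijective. In particular, $ta=tb$ and $\xi\circ a=\xi\circ b$ imply $a=b;$ we call this {\it cancellation}. The dual notion is that of {\it $\Theta$-cokernel}. The sequence $(t,f,\xi)$ is {\it exact} if $(t,\xi)$ is a $\Theta$-kernel of $f$ and $(f,\xi)$ is a $\Theta$-cokernel of $t.$
\end{Definition}

\begin{Definition}\label{DefHTT}
A {\it weak $\Theta$-torsion theory} is a pair $(\cT,\cF)$ of full replete subcategories of $\cB$ such that
\begin{enumerate}
\item[1)] each object $X$ has a {\it presentation}, that is, an exact sequence $(t\colon T\to X,\ f\colon X\to F,\ \xi)$ with $T\in\cT$ and $F\in\cF;$
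\item[2)] $\Theta(g)\neq\emptyset$ for each $g\colon T\to F$ with $T\in\cT$ and $F\in\cF.$
\end{enumerate}
It is a {\it $\Theta$-torsion theory} if the sets in 2) are singletons.
\end{Definition}

\begin{Text}\label{TextAlong}
We say that a morphism $\chi\colon\Theta'\to\Theta$ is {\it bijective along} $(\cT,\cF)$ if $\chi_g$ is bijective whenever $g$ has its domain in $\cT$ or its codomain in $\cF.$ Definition \ref{DefHTT} involves nullhomotopies on such arrows only. So, if such a $\chi$ exists, $(\cT,\cF)$ is a (weak) $\Theta$-torsion theory if and only if it is a (weak) $\Theta'$-torsion theory.

For any $\chi,$ the objects $Y$ such that $\chi_g$ is bijective for all $g$ with codomain $Y$ form a class closed under retracts. Indeed, if $j$ is a split monomorphism, the map $\chi_g$ is a retract of the map $\chi_{jg}.$ The same holds for domains.
\end{Text}

\begin{Text}\label{TextZ}
Each full subcategory $\cZ\subseteq\cB$ gives a structure $\Theta_\cZ,$ which is a quotient of the one in \cite[Example 2.9]{MMV}. An element $[a,Z,c]$ of $\Theta_\cZ(g)$ is a class of factorizations $g=ca$ through an object $Z\in\cZ,$ for the equivalence relation generated by
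$$(a,Z,c'h)\sim(ha,Z',c')\qquad\mbox{for } h\colon Z\to Z' \mbox{ in } \cZ.$$
Arrows act by composition with $a$ and $c.$ The $\Theta_\cZ$-trivial objects are those of $\overline{\cZ}.$

If $k\colon Z\to Y$ is a coreflection of $Y$ into $\cZ$ and $g$ has codomain $Y,$ then
\begin{equation}\label{EqLift}
\{\mbox{lifts of } g \mbox{ along } k\}\longrightarrow\Theta_\cZ(g),\qquad g'\mapsto[g',Z,k]
\end{equation}
is bijective. Its inverse sends $[a,Z',c]$ to $c^\sharp a,$ where $c^\sharp$ is the unique lift of $c$ along $k.$ There is a dual statement for reflections. In particular, when $\cZ$ is reflective and coreflective, $\Theta_\cZ$ is the structure attached to a pre-pointed category in \cite[Proposition 3.1]{MMV}.
\end{Text}

In a weak torsion theory, the identity of an object of $\cF$ is not known to have a $\Theta$-kernel. The next lemma shows that it has one up to the splitting of an idempotent.

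\begin{Lemma}\label{LemSplit}
Let $(t\colon T\to X,\ f\colon X\to F,\ \xi)$ be an exact sequence in which $f$ is a split monomorphism. There are $\nu\in\Theta(t)$ and an idempotent $b\colon T\to T,$ with $tb=t$ and $\nu\circ b=\nu,$ such that:
\begin{enumerate}
\item For $g\colon W\to X$ and $\varphi\in\Theta(g),$ there is a unique $g'\colon W\to T$ with $tg'=g,$ $\nu\circ g'=\varphi$ and $bg'=g'.$
\item For $h\colon X\to V$ and $\psi\in\Theta(ht),$ one has $\psi\circ b=h\circ\nu.$
\end{enumerate}
Moreover:
\begin{enumerate}
\item[3.] If $(k\colon K\to X,\kappa)$ is a $\Theta$-kernel of $1_X,$ then $(k,1_X,\kappa)$ is exact.
\item[4.] If $X$ is trivial, then $X\perp Y$ and $Y\perp X$ for every object $Y.$
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $p$ with $pf=1_X$ and put $\nu=p\circ\xi.$ Let $b$ be the arrow determined by $tb=t$ and $\xi\circ b=f\circ\nu.$ Applying $p$ gives $\nu\circ b=\nu.$ Hence $\xi\circ bb=f\circ\nu=\xi\circ b,$ and $bb=b$ by cancellation.

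1. It is enough to show that a lift $g'$ of $g$ satisfies the last two equations if and only if $\xi\circ g'=f\circ\varphi.$ If it satisfies them, then $\xi\circ g'=\xi\circ bg'=f\circ\nu\circ g'=f\circ\varphi.$ Conversely, applying $p$ to $\xi\circ g'=f\circ\varphi$ gives $\nu\circ g'=\varphi.$ Then $\xi\circ bg'=f\circ\varphi=\xi\circ g',$ so that $bg'=g'.$

2. By the cokernel property, $\psi=h'\circ\xi$ with $h'f=h.$ Thus $\psi\circ b=h'f\circ\nu=h\circ\nu.$

3. We must show that $\psi=h\circ\kappa$ for all $h\colon X\to V$ and $\psi\in\Theta(hk).$ Point 1 gives $i\colon K\to T$ with $ti=k,$ $\nu\circ i=\kappa$ and $bi=i.$ The kernel property of $k$ gives $q\colon T\to K$ with $kq=t$ and $\kappa\circ q=\nu.$ By cancellation, $qi=1.$ Applying point 2 to $\psi\circ q\in\Theta(ht),$ we get $\psi=\psi\circ qbi=h\circ\nu\circ i=h\circ\kappa.$

4. Take $g,\varphi,g'$ as in point 1, an arrow $h\colon X\to V$ and $\psi\in\Theta(h).$ By point 2,
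$$\psi\circ g=(\psi\circ t)\circ bg'=h\circ\nu\circ g'=h\circ\varphi.$$
Let $\iota\in\Theta(1_X).$ Taking $\psi=\iota$ shows that $\iota\circ g$ is the only element of $\Theta(g).$ Taking $\varphi=\iota$ shows that $h\circ\iota$ is the only element of $\Theta(h).$
\end{proof}

\begin{Corollary}\label{CorTriv}
Let $(\cT,\cF)$ be a weak $\Theta$-torsion theory and $\cZ$ the class of trivial objects.
\begin{enumerate}
\item In any presentation $(t,f,\xi)$ of an object of $\overline{\cF},$ the arrow $f$ is a split monomorphism. Dually for $\overline{\cT}.$
\item $\cZ=\overline{\cT}\cap\overline{\cF}.$
\item If $Z\in\cZ,$ then $Z\perp Y$ and $Y\perp Z$ for every object $Y.$
\item There is a unique morphism $\chi\colon\Theta_\cZ\to\Theta.$
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $(t,f,\xi)$ be a presentation of $X.$ If $X\in\overline{\cF},$ then $t$ factors through an arrow from $\cT$ to $\cF,$ so that $\Theta(t)\neq\emptyset.$ If $X$ is trivial, again $\Theta(t)\neq\emptyset.$ In both cases the cokernel property, applied to $1_X,$ gives a retraction of $f.$ Together with the dual argument, this proves 1 and $\cZ\subseteq\overline{\cT}\cap\overline{\cF},$ and 3 follows from Lemma \ref{LemSplit}.4. If $X\in\overline{\cT}\cap\overline{\cF},$ then $1_X$ factors through an arrow from $\cT$ to $\cF,$ so $X$ is trivial.

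For 4, let $\iota_Z$ be the only element of $\Theta(1_Z).$ We are forced to put $\chi[a,Z,c]=c\circ\iota_Z\circ a.$ This is well defined because $h\circ\iota_Z=\iota_{Z'}\circ h$ for each $h\colon Z\to Z',$ by 3.
\end{proof}

\section{Relative factorization systems}\label{SecRel}

\begin{Text}\label{TextArr}
From now on $\cA$ is an arbitrary category. The arrows $(g,g_0)\colon x\to y$ of $\Arr(\cA),$ where $yg=g_0x,$ will be called {\it squares}. We identify a class of arrows of $\cA$ with the full subcategory of $\Arr(\cA)$ which it spans. It is replete when it is stable under composition with isomorphisms on both sides. For $x\colon X\to X_0$ there are natural bijections
\begin{equation}\label{EqHom}
\Hom(1_A,x)\cong\cA(A,X),\qquad \Hom(x,1_A)\cong\cA(X_0,A).
\end{equation}
Any three composable arrows $\xymatrix@1{X\ar[r]^l&P\ar[r]^w&Q\ar[r]^r&X_0}$ give a diagram in $\Arr(\cA)$
\begin{equation}\label{EqBic}
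\vcenter{\xymatrix{wl\ar[rr]^{(l,1)}\ar[d]_{(1,r)}&&w\ar[d]^{(1,r)}\\ rwl\ar[rr]_{(l,1)}&&rw}}
\end{equation}
It is a pullback and a pushout, since each of its two components has two parallel identities. (The case $w=1$ is used in \cite[Lemma 10.5]{MMV}.) Dual statements are obtained through $\Arr(\cA)^{\rm op}\cong\Arr(\cA^{\rm op}).$
\end{Text}

\begin{Definition}\label{DefFS}
Let $\cZ$ be a class of arrows of $\cA$ which contains the identities and is closed under retracts in $\Arr(\cA).$ A {\it weak $\cZ$-factorization system} is a pair $(\cE,\cM)$ of classes of arrows such that
\begin{enumerate}
\item[1)] $\cE$ and $\cM$ are replete.
\item[2)] Each arrow $x$ has a {\it $\cZ$-factorization}, that is, a factorization $x=rwl$ with
$$wl\in\cE,\qquad w\in\cZ,\qquad rw\in\cM,$$
in which $(l,1)\colon wl\to w$ is a reflection into $\cZ$ and $(1,r)\colon w\to rw$ is a coreflection into $\cZ.$
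\item[3)] Each square $e\to m$ with $e\in\cE$ and $m\in\cM$ factors through an object of $\cZ.$
\end{enumerate}
It is a {\it $\cZ$-factorization system} if the factorization in 3) is unique up to the equivalence relation of \ref{TextZ}.
\end{Definition}

\begin{Text}\label{TextIso}
The smallest choice for $\cZ$ is the class $\Iso$ of isomorphisms. By (\ref{EqHom}), the coreflection of $y\colon Y\to Y_0$ into $\Iso$ is $(1,y)\colon 1_Y\to y,$ and the lifts of a square along it are the diagonals of that square. So (\ref{EqLift}) identifies $\Theta_\Iso$ with the structure of diagonals $\cH(\cA).$ When $w$ is invertible, the two universal properties in \ref{DefFS}.2 with respect to $\Iso$ are automatic, again by (\ref{EqHom}). Hence (weak) $\Iso$-factorization systems are exactly the (weakly) orthogonal factorization systems of \cite[Definitions 9.1 and 9.7]{MMV}.
\end{Text}

\begin{Proposition}\label{PropEasy}
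A (weak) $\cZ$-factorization system is a (weak) $\Theta_\cZ$-torsion theory in $\Arr(\cA).$ Each $\cZ$-factorization $x=rwl$ gives a presentation
\begin{equation}\label{EqPres}
\xymatrix{wl\ar[r]^-{(1,r)}&x\ar[r]^-{(l,1)}&rw.}
\end{equation}
\end{Proposition}

\begin{proof}
Put $\xi=[(l,1),w,(1,r)]$ and fix a square $g\colon y\to x.$ Since (\ref{EqBic}) is a pullback, composition with $(l,1)\colon wl\to w$ is a bijection from the lifts of $g$ to $wl$ onto the lifts of $(l,1)g$ to $w.$ By (\ref{EqLift}), the latter correspond to the elements of $\Theta_\cZ((l,1)g).$ The composite bijection is $g'\mapsto\xi\circ g',$ which proves the kernel property. The cokernel property is dual. Finally, condition \ref{DefFS}.3 is condition \ref{DefHTT}.2 for $\Theta_\cZ,$ in both the weak and the non-weak version.
\end{proof}

\begin{Example}
In topological spaces, let $\cE,$ $\cZ$ and $\cM$ be the continuous injections, bijections and surjections. Given $x\colon X\to X_0,$ factor the underlying map as an injection $l\colon X\to S$ followed by a surjection $r\colon S\to X_0.$ Let $P$ be $S$ with the final topology for $l,$ let $Q$ be $S$ with the initial topology for $r,$ and let $w\colon P\to Q$ be the identity map. If $z\in\cZ,$ the unique lift to $w$ of a square $(g,g_0)\colon z\to rw$ is $(g,wgz^{-1}),$ whose second component is continuous because $rwgz^{-1}=g_0.$ With the dual argument, this shows that $x=rwl$ is a $\cZ$-factorization.

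A square $(g,g_0)\colon e\to m,$ with $e\colon E\to E_0$ in $\cE$ and $m\in\cM,$ has a set-theoretic diagonal $d.$ It factors as $(d,g_0)(e,1)$ through the identity map $E_0'\to E_0,$ where $E_0'$ carries the final topology for $e.$ So $(\cE,\cM)$ is a weak $\cZ$-factorization system. It is only a weak one, because equivalent factorizations induce the same set-theoretic diagonal, and $d$ need not be unique.
\end{Example}

\section{Homotopy torsion theories are factorization systems}\label{SecMain}

We now fix any structure $\Theta$ on $\Arr(\cA)$ and prove the converse of Proposition \ref{PropEasy}. Call an exact sequence {\it normalized} if it has the form
\begin{equation}\label{EqNorm}
\vcenter{\xymatrix{X\ar[r]^1\ar[d]_e&X\ar[r]^l\ar[d]_x&P\ar[d]^m\\ Q\ar[r]_r&X_0\ar[r]_1&X_0}}
\qquad\qquad \xi\in\Theta\big((l,r)\colon e\to m\big).
\end{equation}
Thus each half of a normalized sequence is a factorization of $x,$ namely $x=re=ml.$

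\begin{Lemma}\label{LemNorm}
For a weak $\Theta$-torsion theory $(\cE,\cM)$ in $\Arr(\cA),$ the following are equivalent:
\begin{enumerate}
\item[(a)] the identity arrows of $\cA$ are $\Theta$-trivial objects;
\item[(b)] every presentation is isomorphic to a normalized one.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (a) and let $t\colon e\to x$ be the first square of a presentation. By Corollary \ref{CorTriv}.3 and the kernel property, $\Hom(1_A,t)$ is bijective for every $A.$ By (\ref{EqHom}), the first component of $t$ is invertible. Dually, the second component of the other square is invertible. Since $\cE$ and $\cM$ are replete, (b) follows.

Conversely, in a normalized presentation of $1_A$ the square $(1,r)\colon e\to 1_A$ has the section $(1,e).$ So $1_A\in\overline{\cE}$ and dually $1_A\in\overline{\cM}.$ Now apply Corollary \ref{CorTriv}.2.
\end{proof}

In the next two lemmas, $(\cE,\cM)$ is a weak $\Theta$-torsion theory satisfying these conditions. We have to connect the objects $P$ and $Q$ of (\ref{EqNorm}). The first lemma is stated for exact sequences which need not be presentations, because it will be applied to one of these.

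\begin{Lemma}\label{LemMiddle}
Consider a normalized exact sequence {\rm (\ref{EqNorm})}.
\begin{enumerate}
\item If $m\in\overline{\cM},$ there are $u\colon P\to Q$ in $\overline{\cE},$ with $ul=e$ and $ru=m,$ and a nullhomotopy $\kappa$ on $(1,r)\colon u\to m,$ such that $((1,r),\kappa)$ is a $\Theta$-kernel of $1_m$ and $\kappa\circ(l,1)=\xi.$
\item If $e\in\overline{\cE},$ there are $v\colon P\to Q$ in $\overline{\cM},$ with $vl=e$ and $rv=m,$ and a nullhomotopy $\theta$ on $(l,1)\colon e\to v,$ such that $((l,1),\theta)$ is a $\Theta$-cokernel of $1_e$ and $(1,r)\circ\theta=\xi.$
\end{enumerate}
\end{Lemma}

\begin{proof}
The two points are dual, and we prove the first. Choose a normalized presentation of $m,$ with first square $t=(1,r')\colon e'\to m,$ where $e'\colon P\to Q'$ is in $\cE.$ By Corollary \ref{CorTriv}.1, we can apply Lemma \ref{LemSplit} to it, getting $\nu\in\Theta(t)$ and an idempotent $b$ on $e'.$ Since $tb=t,$ we have $b=(1,b_0)$ with $b_0e'=e'$ and $r'b_0=r'.$ We are going to split $b_0$ through $Q.$

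Lemma \ref{LemSplit}.1, applied to $\xi,$ gives a square $(l,i)\colon e\to e'$ with
$$ie=e'l,\qquad r'i=r,\qquad b_0i=i,\qquad \nu\circ(l,i)=\xi.$$
Next, consider the object $e'l$ and the squares $(l,1)\colon e'l\to e'$ and $(1,r')\colon e'l\to x.$ The nullhomotopy $\nu\circ(l,1)$ lies on $(l,r')\colon e'l\to m,$ which is the composite of $(1,r')$ with $(l,1)\colon x\to m.$ The kernel property of (\ref{EqNorm}) therefore gives a square $(1,q)\colon e'l\to e$ with
$$qe'l=e,\qquad rq=r',\qquad \xi\circ(1,q)=\nu\circ(l,1).$$
Precomposing it with $(1,i)\colon e\to e'l,$ we find $rqi=r$ and $\xi\circ(1,qi)=\nu\circ(l,i)=\xi.$ By cancellation, $qi=1.$

The squares $(l,iq)$ and $(l,b_0)$ from $e'l$ to $e'$ are both lifts of $(l,r')$ along $t,$ and both are fixed by $b.$ Moreover,
$$\nu\circ(l,iq)=\xi\circ(1,q)=\nu\circ(l,1)=\nu\circ b(l,1)=\nu\circ(l,b_0).$$
The uniqueness in Lemma \ref{LemSplit}.1 gives $iq=b_0.$

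Put $u=qe'.$ Then $ul=e,$ $ru=r'e'=m$ and $iu=b_0e'=e'.$ Hence the squares $(1,q)\colon e'\to u$ and $s=(1,i)\colon u\to e'$ split the idempotent $b.$ In particular $u\in\overline{\cE},$ and composition with $s$ identifies the squares into $u$ with the squares into $e'$ which are fixed by $b.$ Lemma \ref{LemSplit}.1 now says that $ts=(1,r),$ together with $\kappa=\nu\circ s,$ is a $\Theta$-kernel of $1_m.$ Finally, $\kappa\circ(l,1)=\nu\circ(l,i)=\xi.$
\end{proof}

\begin{Lemma}\label{LemEqual}
If {\rm (\ref{EqNorm})} is a presentation, the arrows $u$ and $v$ of Lemma \ref{LemMiddle} are equal and $\Theta$-trivial.
\end{Lemma}

\begin{proof}
By Lemma \ref{LemSplit}.3, applied to a presentation of $m,$ the sequence
$$\xymatrix{u\ar[r]^{(1,r)}&m\ar[r]^{(1,1)}&m}$$
with the nullhomotopy $\kappa$ is exact. It is normalized, with $1_P$ in the role of $l,$ and $u\in\overline{\cE}.$ Applying Lemma \ref{LemMiddle}.2 to this new sequence, we get an arrow $v'$ with $v'1_P=u$ and a nullhomotopy on $(1_P,1)\colon u\to v'.$ This is an element $\iota\in\Theta(1_u),$ so $u$ is trivial.

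We go back to the sequence (\ref{EqNorm}). The square $(l,1)\colon e\to u$ carries the nullhomotopy $\iota\circ(l,1).$ By the cokernel property of $v,$ there is a square $(a,1)\colon v\to u$ with
$$ua=v,\qquad al=l,\qquad (a,1)\circ\theta=\iota\circ(l,1).$$
Since $u\perp m$ by Corollary \ref{CorTriv}.3, we have $(1,r)\circ\iota=\kappa.$ Therefore
$$(a,r)\circ\theta=\kappa\circ(l,1)=\xi=(1,r)\circ\theta.$$
The squares $(a,r)$ and $(1,r)$ from $v$ to $m$ also have the same composite with $(l,1)\colon e\to v.$ By cancellation they are equal. So $a=1$ and $u=v.$
\end{proof}

\begin{Theorem}\label{ThMain}
Let $\cA$ be a category and $\Theta$ a structure of nullhomotopies on $\Arr(\cA)$ whose class $\cZ$ of trivial objects contains the identity arrows. For two classes of arrows $\cE$ and $\cM,$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(\cE,\cM)$ is a (weak) $\Theta$-torsion theory in $\Arr(\cA);$
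\item[(b)] $(\cE,\cM)$ is a (weak) $\cZ$-factorization system in $\cA,$ and there is a morphism $\Theta_\cZ\to\Theta$ which is bijective along $(\cE,\cM).$
\end{enumerate}
In this case $\cZ=\overline{\cE}\cap\overline{\cM},$ the morphism in {\rm (b)} is unique, and the presentations of $x$ are, up to isomorphism, the sequences {\rm (\ref{EqPres})} given by the $\cZ$-factorizations of $x.$
\end{Theorem}

\begin{proof}
A retract of a trivial object is trivial, so Definition \ref{DefFS} applies to $\cZ.$ The implication (b) $\Rightarrow$ (a), and the $\Theta$-exactness of (\ref{EqPres}), follow from Proposition \ref{PropEasy} and \ref{TextAlong}.

Assume (a). Corollary \ref{CorTriv} gives the formula for $\cZ$ and a unique morphism $\chi\colon\Theta_\cZ\to\Theta.$ Take a presentation of $x.$ By Lemma \ref{LemNorm} we may suppose that it is normalized. Put $w=u=v$ as in Lemma \ref{LemEqual}. Then $x=rwl,$ with $wl=e\in\cE,$ $w\in\cZ$ and $rw=m\in\cM.$ For each square $g\colon y\to m,$ Lemma \ref{LemMiddle}.1 gives a bijection
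\begin{equation}\label{EqKappa}
\{\mbox{lifts of } g \mbox{ along } (1,r)\colon w\to m\}\longrightarrow\Theta(g),\qquad g'\mapsto\kappa\circ g'.
\end{equation}
If $y\in\cZ,$ then $\Theta(g)$ is a singleton by Corollary \ref{CorTriv}.3. So $(1,r)$ is a coreflection into $\cZ.$ Dually, $(l,1)\colon e\to w$ is a reflection into $\cZ.$ Hence $x=rwl$ is a $\cZ$-factorization.

Since $w\perp m,$ we have $\chi[1,w,(1,r)]=\kappa.$ Thus the composite of the bijection (\ref{EqLift}) with $\chi_g$ is the bijection (\ref{EqKappa}), and $\chi_g$ is bijective for every $g$ with codomain $m.$ By Corollary \ref{CorTriv}.1, each object of $\cM$ is a retract of the last term of its own presentation. By \ref{TextAlong}, $\chi_g$ is then bijective for every $g$ with codomain in $\cM,$ and dually for every $g$ with domain in $\cE.$ Condition \ref{DefFS}.3, with or without uniqueness, now follows from the corresponding version of \ref{DefHTT}.2.
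\end{proof}

Taking $\Theta=\Theta_\cZ$ gives the next statement. By \ref{TextIso}, its case $\cZ=\Iso$ is \cite[Propositions 9.4 and 9.8]{MMV}.

\begin{Corollary}\label{CorZ}
Let $\cZ$ be a class of arrows of $\cA$ containing the identities and closed under retracts. The (weak) $\cZ$-factorization systems in $\cA$ are precisely the (weak) $\Theta_\cZ$-torsion theories in $\Arr(\cA).$
\end{Corollary}

The theorem also says something new about ordinary factorization systems.

\begin{Corollary}\label{CorIso}
Let $\Theta$ be any structure of nullhomotopies on $\Arr(\cA).$
\begin{enumerate}
\item If the $\Theta$-trivial objects are the isomorphisms, every (weak) $\Theta$-torsion theory is a (weakly) orthogonal factorization system.
\item Every orthogonal factorization system is a $\Theta$-torsion theory if and only if $\Theta\cong\cH(\cA).$
\end{enumerate}
\end{Corollary}

\begin{proof}
Point 1 and the ``if'' part of point 2 follow from Theorem \ref{ThMain} and \ref{TextIso}. If $(\mbox{all arrows},\Iso)$ is a $\Theta$-torsion theory, the trivial objects are the isomorphisms by Corollary \ref{CorTriv}.2. The theorem gives a morphism $\cH(\cA)\to\Theta$ which is bijective along this pair, hence on every square.
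\end{proof}

\section{A characterization without nullhomotopies}\label{SecChar}

From now on, a {\it homotopy torsion theory} is a pair which is a $\Theta$-torsion theory for some $\Theta.$ We first characterize these pairs in an arbitrary category. The two squares below are those of Gran and Janelidze \cite[Section 2]{GrJ}, who obtain pretorsion theories by asking in addition that $T(\cF)\subseteq\cF,$ that $F(\cT)\subseteq\cT,$ that each $\varepsilon_{FX}$ be a monomorphism and that each $\eta_{TX}$ be an epimorphism.

\begin{Proposition}\label{PropGen}
Two full replete subcategories $\cT,\cF$ of a category $\cB$ form a homotopy torsion theory if and only if $\cT$ is coreflective, with counit $\varepsilon\colon T\Rightarrow 1,$ $\cF$ is reflective, with unit $\eta\colon 1\Rightarrow F,$ and for each object $X$ the first square below is a pullback and the second is a pushout:
$$\xymatrix{TX\ar[r]^{T\eta_X}\ar[d]_{\varepsilon_X}&TFX\ar[d]^{\varepsilon_{FX}}\\ X\ar[r]_{\eta_X}&FX}
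\qquad\qquad
\xymatrix{TX\ar[r]^{\eta_{TX}}\ar[d]_{\varepsilon_X}&FTX\ar[d]^{F\varepsilon_X}\\ X\ar[r]_{\eta_X}&FX}$$
\end{Proposition}

\begin{proof}
Suppose that $\cT$ is coreflective, that $\cF$ is reflective, and that a structure $\Theta$ satisfies
\begin{enumerate}
\item[$(*)$] $\cT\perp\cF$ and, for each $Y\in\cF,$ the arrow $\varepsilon_Y$ with its unique nullhomotopy $\nu_Y$ is a $\Theta$-kernel of $1_Y.$
\end{enumerate}
The unique nullhomotopy on $\eta_X\varepsilon_X$ is $\xi=\nu_{FX}\circ T\eta_X.$ For $g\colon W\to X,$ the map $g'\mapsto\xi\circ g'$ is thus the composite
$$\{\mbox{lifts of } g \mbox{ along }\varepsilon_X\}\longrightarrow\{\mbox{lifts of }\eta_Xg\mbox{ along }\varepsilon_{FX}\}\stackrel{\cong}{\longrightarrow}\Theta(\eta_Xg).$$
So $(\varepsilon_X,\xi)$ is a $\Theta$-kernel of $\eta_X$ if and only if the first square is a pullback.

Let $(\cT,\cF)$ be a $\Theta$-torsion theory. Since $\cT\perp\cF,$ the two arrows of a presentation are a coreflection into $\cT$ and a reflection into $\cF$ (cf.\ \cite[Corollary 7.8]{MMV}). For $Y\in\cF$ the arrow $\eta_Y$ is invertible, so $(*)$ holds. Hence the first square is a pullback, and dually the second is a pushout.

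For the converse, it is enough to construct a structure satisfying $(*)$ and its dual. For $g\colon X\to Y,$ let $\Theta(g)$ be the set of factorizations
$$\xymatrix{X\ar[r]^a&T'\ar[r]^h&F'\ar[r]^c&Y}\qquad (T'\in\cT,\ F'\in\cF)$$
of $g,$ modulo the equivalence relation generated by $(a,jhi,c)\sim(ia,h,cj)$ for $i$ in $\cT$ and $j$ in $\cF.$ If $Y\in\cF,$ the map $a\mapsto[a,\varepsilon_Y,1]$ is a bijection from the lifts of $g$ along $\varepsilon_Y$ to $\Theta(g).$ Its inverse sends $[a,h,c]$ to $(ch)^\sharp a,$ where $(ch)^\sharp$ is the unique lift of $ch.$ This proves $(*),$ and the construction is self-dual.
\end{proof}

\begin{Example}
Let $\cA$ be the ordered set $\{0<1\},$ so that $\Arr(\cA)$ is a chain $1_0<x<1_1.$ By Proposition \ref{PropGen}, $(\{1_0,x\},\{1_1\})$ is a homotopy torsion theory. It has no trivial object at all, and the presentation $1_0\to 1_0\to 1_1$ does not come from a factorization. So the conditions of Lemma \ref{LemNorm} can fail.
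\end{Example}

In $\Arr(\cA),$ as soon as the identities are trivial, the pullback and the pushout can be replaced by conditions of membership. Keeping only the implications from left to right in (c) below would give the near-torsion theories of \cite{GrJ}.

\begin{Text}\label{TextEquiv}
Call a square $g$ an {\it $\cE$-equivalence} if $\Hom(e,g)$ is bijective for all $e\in\cE.$ Such squares are stable under pullback and are inverted by a coreflector onto $\cE;$ those with domain in $\cE$ are the coreflections. Dually, $g$ is an {\it $\cM$-equivalence} if $\Hom(g,m)$ is bijective for all $m\in\cM.$ If $\cE$ and $\cM$ are replete and contain the identities, (\ref{EqHom}) shows that coreflections into $\cE$ can be taken of the form $(1,r)$ and reflections into $\cM$ of the form $(l,1).$
\end{Text}

\begin{Theorem}\label{ThChar}
Let $\cE$ and $\cM$ be replete classes of arrows of $\cA$ containing the identities. The following are equivalent:
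\begin{enumerate}
\item[(a)] $(\cE,\cM)$ is a homotopy torsion theory in $\Arr(\cA);$
\item[(b)] $\cE\cap\cM$ is closed under retracts and $(\cE,\cM)$ is an $(\cE\cap\cM)$-factorization system;
\item[(c)] $\cE$ is coreflective in $\Arr(\cA),$ with coreflector $T,$ $\cM$ is reflective, with reflector $F,$ and for every arrow $x$
$$x\in\cE\iff Fx\in\cE,\qquad\qquad x\in\cM\iff Tx\in\cM.$$
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (b): Replete (co)reflective subcategories are closed under retracts. So the class of trivial objects is $\cE\cap\cM$ by Corollary \ref{CorTriv}.2, and Theorem \ref{ThMain} applies.

(b) $\Rightarrow$ (c): By Proposition \ref{PropEasy}, (\ref{EqPres}) is a presentation, so it consists of the coreflection and the reflection of $x.$ By (\ref{EqLift}) and the uniqueness in \ref{DefFS}.3, the square $(1,r)\colon w\to rw$ is also a coreflection into $\cE.$ Hence each of the conditions $x\in\cE$ and $Fx\in\cE$ means that $r$ is invertible. The other equivalence is dual.

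(c) $\Rightarrow$ (a): By duality, it is enough to check the pullback condition of Proposition \ref{PropGen}. Write $\eta_x=(l,1)\colon x\to m$ and $\varepsilon_m=(1,r)\colon u\to m.$ Then $x=rul,$ and $u=Tm$ lies in $\cE\cap\cM.$ We claim that $ul\in\cE.$

Write $\eta_{ul}=(l',1)\colon ul\to m'.$ Since $u\in\cM,$ the square $(l,1)\colon ul\to u$ factors through $\eta_{ul},$ which gives an arrow $a$ with $m'=ua$ and $al'=l.$ We use (\ref{EqBic}) twice.
\begin{enumerate}
\item[-] For the triple $(a,u,r),$ it shows that $(1,r)\colon m'\to rm'$ is a pullback of $\varepsilon_m,$ hence an $\cE$-equivalence. So $T(rm')\cong Tm'\in\cM,$ and therefore $rm'\in\cM.$
\item[-] For the triple $(l',m',r),$ it shows that $(l',1)\colon x\to rm'$ is a pushout of $\eta_{ul},$ hence an $\cM$-equivalence.
\end{enumerate}
It follows that $(l',1)\colon x\to rm'$ is a second reflection of $x$ into $\cM.$ The comparison $(a,1)\colon rm'\to m$ is then invertible. Thus $F(ul)=ua\cong u$ lies in $\cE,$ and the claim follows from (c).

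Finally, consider (\ref{EqBic}) for the triple $(l,u,r).$ The square $(1,r)\colon ul\to x$ is a pullback of $\varepsilon_m$ and has its domain in $\cE,$ so it is the coreflection of $x.$ Hence this pullback is the first square of Proposition \ref{PropGen}.
\end{proof}

\begin{Example}\label{ExCentral}
In the category of groups, let $\cE$ be the surjections and $\cM$ the homomorphisms with central kernel. For $x\colon X\to X_0$ with kernel $K,$ the coreflection $Tx$ is $X\to x(X)$ and the reflection $Fx$ is the usual centralization $X/[K,X]\to X_0.$ Since $Tx$ has the same kernel as $x$ and $Fx$ has the same image, condition (c) holds. The trivial objects are the central extensions, and the factorization of $x$ is
$$\xymatrix{X\ar[r]^-l&X/[K,X]\ar[r]^-w&x(X)\ar[r]^-r&X_0.}$$
The class $\cM$ is not closed under composition: consider $G\to G/Z(G)\to 1$ for the quaternion group $G.$
\end{Example}

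\section{The case of double factorization systems}\label{SecDouble}

A {\it double factorization system}, in the sense of Pultr and Tholen \cite{PT}, amounts to two orthogonal factorization systems $(\cL,\cM)$ and $(\cE,\cR)$ with $\cL\subseteq\cE,$ or equivalently $\cR\subseteq\cM.$ The construction below is analogous to the one of Campanini and Fedele \cite{CF}, who build a pretorsion theory from two comparable torsion theories. We use the standard properties of orthogonal factorization systems, see \cite[Section 5.5]{BO}.

\begin{Proposition}\label{PropDouble}
The assignment $((\cL,\cM),(\cE,\cR))\mapsto(\cE,\cM)$ is a bijection from the double factorization systems in $\cA$ to the homotopy torsion theories in $\Arr(\cA)$ whose two classes contain the identities and are closed under composition.
\end{Proposition}

\begin{proof}
By (\ref{EqHom}), an arrow $l\colon X\to P$ is left orthogonal to $\cM$ if and only if $(l,1)\colon l\to 1_P$ is an $\cM$-equivalence.

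Start with a double factorization system and write $x=ml$ with $l\in\cL$ and $m\in\cM.$ The square $(l,1)\colon x\to m$ is a pushout of $(l,1)\colon l\to 1_P,$ so it is a reflection into $\cM.$ Since $l\in\cE,$ the composition and cancellation properties of the left class $\cE$ give $x\in\cE\iff m\in\cE.$ Together with the dual argument, this is condition \ref{ThChar}(c). The assignment is injective because either class of an orthogonal factorization system determines the other.

Conversely, let $(\cE,\cM)$ be a homotopy torsion theory as in the statement, and let $\cL$ be the class of arrows left orthogonal to $\cM.$ Then $(\cL,\cM)$ is an orthogonal factorization system. This is a classical fact on reflective classes closed under composition \cite{IK}, and the argument is short. Let $(l,1)\colon x\to m$ and $(l',1)\colon l\to m'$ be reflections. By (\ref{EqBic}), $(l',1)\colon x\to mm'$ is an $\cM$-equivalence, and $mm'\in\cM.$ So the comparison $(m',1)\colon mm'\to m$ is invertible. Then $(l,1)\colon l\to 1_P$ is a reflection, and $l\in\cL.$

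Dually, $\cE$ is the left class of an orthogonal factorization system. If $l\in\cL,$ then $Fl$ is an isomorphism, so $l\in\cE$ by \ref{ThChar}(c). Hence $\cL\subseteq\cE.$
\end{proof}

\section{The discrete case}\label{SecDisc}

Let $\cZ$ be as in Definition \ref{DefFS}. Denote by $\cN_\cZ$ the structure with one nullhomotopy on each square which factors through an object of $\cZ,$ and none on the other squares. The $\cN_\cZ$-torsion theories are the pretorsion theories $(\cE,\cM)$ in $\Arr(\cA)$ with $\cE\cap\cM=\cZ,$ see \cite[Section 8]{MMV}.

\begin{Definition}
A (weak) $\cZ$-factorization system is {\it quasi-proper} if each arrow has a $\cZ$-factorization $rwl$ in which $(l,1)\colon wl\to w$ is an epimorphism and $(1,r)\colon w\to rw$ is a monomorphism of $\Arr(\cA).$
\end{Definition}

This holds whenever $l$ is an epimorphism and $r$ is a monomorphism, as in Example \ref{ExCentral}.

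\begin{Proposition}\label{PropDisc}
The pretorsion theories in $\Arr(\cA)$ with class of trivial objects $\cZ$ are precisely the quasi-proper $\cZ$-factorization systems in $\cA.$ Every quasi-proper weak $\cZ$-factorization system is a $\cZ$-factorization system.
\end{Proposition}

\begin{proof}
The $\cN_\cZ$-trivial objects are those of $\cZ,$ and the unique morphism $\chi\colon\Theta_\cZ\to\cN_\cZ$ is surjective. Let $(\cE,\cM)$ be a weak $\cZ$-factorization system. By (\ref{EqLift}), $\chi$ is injective on all squares with codomain $rw$ if and only if $(1,r)\colon w\to rw$ is a monomorphism. Each $m\in\cM$ is a retract of $rw$ for any $\cZ$-factorization $m=rwl,$ by Proposition \ref{PropEasy} and Corollary \ref{CorTriv}.1. By \ref{TextAlong} and duality, $\chi$ is bijective along $(\cE,\cM)$ if and only if the system is quasi-proper. Both statements now follow from Theorem \ref{ThMain}, since every weak $\cN_\cZ$-torsion theory is an $\cN_\cZ$-torsion theory.
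\end{proof}

\begin{Remark}
For $\cZ=\Iso,$ bijectivity of $\chi$ along $(\cE,\cM)$ means that $(e,1)\colon e\to 1$ is an epimorphism for all $e\in\cE$ and $(1,m)\colon 1\to m$ is a monomorphism for all $m\in\cM.$ This is quasi-properness as defined in \cite[Definition 10.1]{MMV}. Proposition \ref{PropDisc} thus shows that the initial or terminal object assumed in \cite[Lemma 10.4.2 and Proposition 11.4]{MMV} is not needed.
\end{Remark}

\section{The case of finite chains}\label{SecChain}

Condition \ref{ThChar}(c) is explicit enough to allow an enumeration. The Genocchi numbers are defined by
$$\frac{2t}{e^t+1}=t+\sum_{n\geq 1}(-1)^nG_{2n}\frac{t^{2n}}{(2n)!}.$$
We need the following result, conjectured by Gandhi and proved by Carlitz and by Riordan and Stein (see \cite{RS}): if
\begin{equation}\label{EqGandhi}
B_0(y)=y^2,\qquad B_{n+1}(y)=y^2\big(B_n(y+1)-B_n(y)\big),
\end{equation}
then $B_n(1)=G_{2n+4}.$ The configurations met in the next proof are a form of Viennot's alternative tableaux of staircase shape, whose connection with the Genocchi numbers is known \cite{JV}. We count them directly.

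\begin{Proposition}\label{PropChain}
Let $\cA$ be the chain $\{0<1<\dots<n\}.$ The number of homotopy torsion theories in $\Arr(\cA)$ whose classes contain the identities is $G_{2n+4},$ that is, $1,3,17,155,2073,\dots$ for $n=0,1,2,3,4,\dots$
\end{Proposition}

\begin{proof}
Here $\Arr(\cA)$ is the set of pairs $[i,j]$ with $i\leq j,$ ordered componentwise. A class $\cM$ containing the identities is reflective if and only if
\begin{enumerate}
\item[(i)] $[i,j]\in\cM$ and $i\leq k\leq j$ imply $[i,k]\in\cM.$
\end{enumerate}
Indeed, (i) is necessary because $[i,k]$ is the meet of $[i,j]$ and $[k,k].$ If it holds, $F[i,j]=[p,j],$ where $p\geq i$ is least with $[p,j]\in\cM.$ Dually, $\cE$ is coreflective if and only if
\begin{enumerate}
\item[(ii)] $[i,j]\in\cE$ and $i\leq k\leq j$ imply $[k,j]\in\cE.$
\end{enumerate}
Under (i) and (ii), the implications from left to right in \ref{ThChar}(c) are automatic. For a fixed $j,$ the implication $F[i,j]\in\cE\Rightarrow[i,j]\in\cE$ needs to be tested only at the largest $i$ with $[i,j]\notin\cE.$ So the implications from right to left become
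\begin{enumerate}
\item[(iii)] $[i,j]\notin\cE$ and $[i+1,j]\in\cE$ imply $[i,j]\in\cM;$
\item[(iv)] $[i,j]\notin\cM$ and $[i,j-1]\in\cM$ imply $[i,j]\in\cE.$
\end{enumerate}

Given a pair satisfying (i)--(iv), let $i_1<\dots<i_k$ be the indices $i$ with $[i,n]\in\cM,$ and give the pair the weight $y^{k+1}.$ Let $B_n(y)$ be the total weight, so that $B_0(y)=y^2.$ A pair on $\{0,\dots,n+1\}$ restricts to a pair on $\{0,\dots,n\}.$ To extend a given pair, we choose the set $S$ of the $i\leq n$ with $[i,n+1]\in\cM,$ and the largest $c$ with $[c,n+1]\notin\cE,$ putting $c=-1$ if there is none. Condition (i) says that $S\subseteq\{i_1,\dots,i_k\}.$ Condition (iii) says that $c=-1$ or $c\in S.$ Condition (iv) says that $S$ contains all the $i_h\leq c.$ So, putting $i_0=-1,$ we choose $c=i_h$ with $0\leq h\leq k,$ and then any $S$ between $\{i_1,\dots,i_h\}$ and $\{i_1,\dots,i_k\}.$ The extension has weight $y^{|S|+2},$ and these weights add up to
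$$y^2\sum_{h=0}^k y^h(1+y)^{k-h}=y^2\big((y+1)^{k+1}-y^{k+1}\big).$$
Hence the polynomials $B_n$ satisfy (\ref{EqGandhi}), and the number of pairs is $B_n(1)=G_{2n+4}.$
\end{proof}

For $n=2,$ thirteen of the seventeen theories come from double factorization systems, and five of these are orthogonal factorization systems.

\section{An overview}\label{SecOver}

In the following table $\cA$ is any category, and $\cZ$ is any class of arrows containing the identities and closed under retracts. Each line is a bijective correspondence. The first one is the theorem of \cite{MMV}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{5.4cm}|p{6.2cm}|c}
In $\Arr(\cA)$ & In $\cA$ & See\\ \hline
(weak) $\cH(\cA)$-torsion theories & (weakly) orthogonal factorization systems & \ref{TextIso}, \ref{CorZ}\\
(weak) $\Theta_\cZ$-torsion theories & (weak) $\cZ$-factorization systems & \ref{CorZ}\\
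(weak) $\Theta$-torsion theories, for any $\Theta$ with trivial objects $\cZ$ & (weak) $\cZ$-factorization systems along which a morphism $\Theta_\cZ\to\Theta$ is bijective & \ref{ThMain}\\
homotopy torsion theories whose classes contain the identities and are closed under composition & double factorization systems & \ref{PropDouble}\\
pretorsion theories with trivial objects $\cZ$ & quasi-proper $\cZ$-factorization systems & \ref{PropDisc}
\end{tabular}
\end{center}

\end{document}
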